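# The dynamics of the Hat tilings from two triangular grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Gähler and Sadun proved that all shape changes of the Hat tiling are topologically conjugate up to linear maps, have pure point spectrum, and come from a single cut-and-project scheme. We give an elementary proof from the matching rules of the metatiles. After a change of edge lengths, a metatile tiling is a labelled overlay of two parallel triangular grids. The labels are almost surely determined by the grids because $6<\phi^4$, and the cohomology is computed from three linear relations.

## 1. Introduction

Put $\xi=e^{\pi i/3}$, $\phi=(1+\sqrt5)/2$, $\lambda=\phi^2$ and $\Lambda=\mathbb Z[\xi]$, and identify $\mathbb R^2$ with $\mathbb C$. We prove Theorems 1–3 of [BGS]. The CAP tiling, their self-similar member of the Hat family, is recalled in §2.

**Theorem (Baake–Gähler–Sadun).**

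**(a)** *The moduli space of shape changes of the Hat tiling, modulo mutual local derivability (MLD), is 8-dimensional. Four dimensions are linear maps of the plane, and the other four induce topological conjugacies. All the deformed hulls are topologically conjugate up to a linear map.*

**(b)** *The hull of the CAP tiling is strictly ergodic and has pure point spectrum with continuous eigenfunctions. After the tiling is divided by $t_0=3\phi+2-\xi$, its spectrum is $\frac{2i}{\sqrt{15}}\mathbb Z[\xi,\phi]$. Suitable control points form a regular cut-and-project set with internal space $\mathbb R^2$. The total window is a regular hexagon of side $\phi$, subdivided according to tile type.*

**(c)** *Every tiling of finite local complexity that is topologically conjugate to the CAP tiling is MLD to a reprojection of these control points.*

### Previous work

The proof of (a) in [BGS] checks border forcing on pictures of supertiles. It then computes the cohomology of a complex with 24 faces, 27 edges and 10 vertices, and applies the Clark–Sadun theorem on contracting eigenspaces. For (b), it uses either a computer run of the overlap algorithm, or a 24-component iterated function system with a plotted window and a density comparison. I know of no other proof of the whole theorem.

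Socolar [So] found triangular windows numerically for his Key tiles. Labbé and Selinger [LS] code Hat tilings by a 13-colour partition with partly fractal boundaries.

### What is new

The proof below does not assume a substitution rule. It uses no computer, fractal geometry, substitution matrix or diffraction theory, and it derives the hexagonal window exactly. The main idea is a choice of shape in which one small renormalisation (Lemma 2) gives both pure point spectrum and the cohomology.

Several ingredients are borrowed.

- Contracting the $X$ edges is Socolar's passage to Key tiles [So].
- Three families of lines satisfying (2) below, and a count that gives a quadratic equation for their spacing, were used for the Turtle tile by Akiyama and Araki [AA]. See also [Sm] and the Sturmian lattices of [AHI].
- Lemma 5 is a direct form of the border-forcing method of Kellendonk and of Anderson and Putnam [AP].

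I do not reprove the further results of [BGS] on integer cohomology, mirror-image spectra, or the dimension of the window boundaries.

About the Hat itself I use only the starting point of [BGS], which comes from [SMKG]: Hat tilings exist, and up to reflection each is MLD to a tiling by the metatiles of §2. For (c) only, I also use a general fact about conjugacies, stated in §6.

### Conventions

A function on the vertices or edges of a tiling is *local* if it depends only on the surrounding pattern, up to translation, within some fixed distance. A *height* is a function on vertices whose increments along edges are local. Put
$$\mathcal H=\{\text{real heights}\}/\{\text{local functions}\}.$$
This is the pattern-equivariant form of $\check H^1(\Omega;\mathbb R)$, where $\Omega$ is the hull [Sa].

A *shape* is a complex height, giving the new positions of the vertices. The moduli space in (a) is $\mathcal H\otimes\mathbb R^2$, as in [CS, BGS]. As usual, tiles and points keep their labels and adjacencies when deformed. Tilings that determine each other by local combinatorial rules have the same $\mathcal H$: one transfers a height by reading it at a nearby, locally chosen vertex.

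## 2. Straightening the metatiles

The middle column gives the counterclockwise boundaries of the metatiles of [SMKG]. A subscript $k$ means direction $\xi^k$. Tiles may be rotated by multiples of $60^\circ$. An edge $E^+$ must meet $E^-$, and $L$ must meet $L$.

| | metatile | straightened |
|---|---|---|
| H | $X^+_5B^-_0X^-_0\,X^+_1B^-_2X^-_2\,X^+_3A^+_4X^-_4$ | $B^-_0B^-_2A^+_4$ |
| T | $A^-_0A^-_2B^+_4$ | $A^-_0A^-_2B^+_4$ |
| P | $L_5X^-_5X^+_0A^-_0\,L_2X^-_2X^+_3B^+_3$ | $L_5A^-_0L_2B^+_3$ |
| F | $X^+_3B^+_3L_5X^-_5X^+_0L_0X^-_0\,F^+_1F^-_2$ | $\Phi=B^+_3L_5L_0\,B^+_5L_1L_2\,B^+_1L_3L_4$ |

The edges $F^\pm$ force the F tiles into triples with threefold symmetry. We merge each triple into one tile $\Phi$ and forget these edges.

The $X$ edges have length 1, the $A$ and $B$ edges length $c$, and the $L$ edges length $l$. For the Hat, $(c,l)=(3,1)$. The *CAP tiling* is the shape with $(c,l)=(3\phi,2\phi)$.

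Call the vertex in the middle of a pair $X^-X^+$ a *head*, and the other end of an $X$ edge its *tail*. Matching identifies heads with heads, so only $X$ edges meet at a head. Two $X$ edges cannot share a tail. Indeed, every $X^-$ is preceded by a collinear non-$X$ edge, and two such straight angles would leave no room for these other edges. So the $X$ edges form disjoint finite stars.

Contract each star to a point and give all other edges length 1. The tiles become the polygons in the last column. The angle sum at a contracted star with $m$ edges is $2\pi(m+1)-2\pi m=2\pi$. The new tiles therefore form a complete, simply connected flat surface, that is, a tiling of the plane.

Now H and T are unit triangles and P is a rhombus. The tile $\Phi$ is a central unit triangle (dotted) with three rhombic *arms*. Its unmarked sides are $L$ edges.

```
         o-----o
        /     /
       /     B
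o--B--o.....o
 \     .   . \
  \     . .   \
   o-----o     o
          B   /
           \ /
            o
```

A *legal tiling* is any tiling by these four straightened tiles with matching labels. We place its vertices on $\Lambda$. The signs say exactly that **every $A$ or $B$ edge has an H on exactly one side.**

Let $y(v)$ be the original position of the head contracted to $v$. Each $A$ or $B$ edge occurs in an H as $X^+_{k-1}E_kX^-_k$, and each $L$ edge is prolonged at both ends by an $X$ edge. So along an edge of direction $\xi^k$,
$$\Delta y=(c+1+\xi^5)\,\xi^k\quad(A\text{ or }B),\qquad \Delta y=(l+2)\,\xi^k\quad(L).\tag{1}$$
This recovers the metatile tiling from the legal one.

## 3. Roads

Choose linear coordinates $z_1,z_2,z_3$ on $\mathbb C$, with sum 0, in which the lines of the unit triangular grid are $z_s\in\mathbb Z$. A *strip* is the region between adjacent parallel grid lines. An edge of direction $\xi^k$ crosses two strips. We call it a *rung* of the one with direction $\xi^{k+1}$.

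A P is the piece of a strip between consecutive rungs. A $\Phi$ is the union of three *bars*: the pieces of strip of length 2 whose middle rungs are the sides of its central triangle. The $L$ edges are exactly the end rungs of all these pieces.

Since $L$ meets $L$, each piece continues to a whole strip of such pieces, which we call a *road*. The interiors of H and T meet no road, that of P meets one, and that of $\Phi$ meets three. So any two non-parallel roads cross in a $\Phi$, which we also call a *junction*.

**Lemma 1.** *In a legal tiling the roads can be numbered in increasing order, with midlines $z_s=r_s(i)$ for $i\in\mathbb Z$, so that roads $i,j,k$ form a junction exactly when $i+j+k=0$. In that case*
$$r_1(i)+r_2(j)+r_3(k)=\pm\tfrac12.\tag{2}$$
*For each such numbering there is a unique $\theta\in\mathbb C$ with*
$$|r_s(i)-\lambda i-\theta_s|\le\tfrac12\quad\text{for all }s,i.\tag{3}$$

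In other words, the roads are the lines of the coarse grid with vertices $\theta+\lambda\Lambda$, thickened to strips of the unit grid.

*Proof.* Count the $A$ edges and the $B$ edges from both sides in any disc of radius $R$. Up to $O(R)$,
$$\#H=2\#T+\#P,\qquad 2\#H=\#T+\#P+3\#\Phi .$$
Hence $\#H+\#T=3\#\Phi$ and $\#P\le3\#\Phi$, up to $O(R)$. So every large disc contains a junction, and each family of roads has bounded gaps.

Along a road, consecutive junctions carry consecutive roads of the other two families, with one index rising and the other falling. So $i+j+k$ is constant on junctions, and we normalise it to 0. Equation (2) says that the three strips share a unit triangle.

Let $\mu$ be a limit point of $-r_3(-N)/N$. Subtract the instances of (2) for $(i,j)$ and $(i',j)$, and average over $1\le j\le N$. The $r_3$ terms telescope, and in the limit
$$|r_1(i)-r_1(i')-\mu(i-i')|\le1 .$$
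Thus $|r_1(i)-\mu i-\theta_1|\le\frac12$ for some $\theta_1$. The same holds for the other two families, with the same $\mu\ge1$ by (2).

There are $2\mu^2$ unit triangles per junction. Each family of roads covers $2\mu$ of them, each pair of families shares 2, and all three share 1. The uncovered triangles are the H and T tiles, so
$$2\mu^2-6\mu+6-1=3 .$$
Hence $\mu=\lambda$.

Since $\lambda$ is irrational, the errors $r_s(i)-\lambda i-\theta_s$ are dense in $[-\frac12,\frac12]$, so $\theta_s$ is unique. Taking the first two errors in (2) near $\frac12$ gives $\sum\theta_s\le0$. Taking them near $-\frac12$ gives $\sum\theta_s\ge0$. So the $\theta_s$ are the coordinates of a point $\theta$. ∎

## 4. Renormalisation

Let $M$ be a legal tiling. Its junctions are indexed by the vertices of a second unit grid, the *index grid*. The strip $i\le z_s\le i+1$ of this grid has *gap* $r_s(i+1)-r_s(i)$. By (3) each gap is 2 or 3. Adjacent strips cannot both have gap 2, since $2\lambda-1>4$.

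**Gates.** An edge $e$ of the index grid corresponds to the stretch of road between two consecutive junctions. On a road of direction $\xi^k$, the bars are centred on the midlines of the roads of direction $\xi^{k+1}$. So if $e$ is a rung of a strip with gap 2, the two bars touch. Otherwise there is one P between them, the *gate* of $e$.

**Rooms.** A triangle $f=\{z_1\ge i,\ z_2\ge j,\ z_3\ge k\}$ of the index grid, with $i+j+k=-1$, has the *room*
$$\{z_1\ge r_1(i)+\tfrac12,\quad z_2\ge r_2(j)+\tfrac12,\quad z_3\ge r_3(k)+\tfrac12\}.$$
This is a triangle oriented like $f$, with side $\ell(f)=-r_1(i)-r_2(j)-r_3(k)-\frac32$. Triangles of the other orientation are treated symmetrically. From (2) and this formula,
$$\ell(f)\in\{g-2,\,g-1\},\qquad \ell(f)+\ell(f')=g'+g''-3.\tag{4}$$
Here $g$ is the gap of any strip containing $f$, and $g',g''$ are the gaps of the two strips shared by adjacent triangles $f,f'$.

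Every vertex of $M$ lies between consecutive midlines $r_s(i_s)$ and $r_s(i_s+1)$ of each family, and (2) forces $\sum i_s\in\{-1,-2\}$. So it lies in exactly one room. The rooms are what is left when the open roads are removed.

A triangle with a side on a road is an H. So a room is a point if $\ell=0$, one H if $\ell=1$, and three H's around a T if $\ell=2$. Thus **the H tiles are the unit triangles in a room that are oriented like it.**

Say that a room *owns* a gate if it contains the gate's $A$ edge. An H has one $A$ edge, a T has two, and a $\Phi$ has none. Hence **each room with $\ell>0$ owns exactly one gate**, and that gate determines all labels in the room.

For a union $Q$ of closed cells of the index grid, let $\sigma(Q)$ be the patch of $M$ formed by the junctions, gates and rooms of its vertices, edges and triangles.

**Lemma 2.** *The strips with gap 2 are the roads of a legal tiling $M'$ of the index grid, locally determined by $M$. Any connected union $Q$ of labelled tiles and tile edges of $M'$ determines $\sigma(Q)$ up to translation.*

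*Proof.* Call the strips with gap 2 roads. Where two of them cross, (4) shows that one of the two triangles has $\ell=0$, and so lies on a third road. The other does not, since parallel roads are not adjacent. Centre a $\Phi$ on each triangle that lies on three roads.

Along a road, the centres of the resulting bars are at least 2 apart, and every crossing lies in the bar of its junction. So the $\Phi$'s do not overlap, and rungs cut the rest of each road into P's. Call each remaining triangle H if $\ell=2$ and T if $\ell=1$.

The sides that should be labelled $L$ are exactly those that cross a road, so they match. Every other tile edge crosses two strips with gap 3. It therefore has a gate, and $\ell+\ell'=3$ across it. Since $\ell=2$ forces three gaps equal to 3, exactly one side is an H. Label the edge $A$ if the room on the H side owns the gate, and $B$ otherwise.

Each room with $\ell>0$ owns one gate, so the labels come out correctly:

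- An H gets exactly one $A$, and a T gets exactly one $B$.
- The two rooms of a P have three gates in all. They own the one on the diagonal and exactly one other. So P gets one $A$ and one $B$.
- The two rooms of an arm of $\Phi$ have two gates in all, and own both. So the arm gets a $B$.

Thus $M'$ is legal.

Conversely, a labelled tile determines its gaps and the owners of its gates. It also determines its values of $\ell$: these are 0 at the centre of $\Phi$, 2 on H, and 1 otherwise. A tile edge with its signed label determines the two gaps it crosses, $\ell$ on both sides, and the owner of its gate, if any. The gaps and $\ell$ fix the relative positions of the roads involved, and the owners fix the labels. These patches fit together along shared junctions. ∎

The construction commutes with rotation by $60^\circ$ and can be iterated, giving $M',M'',\dots$.

Write $N(Q)$ for the union of all tiles meeting $Q$, and $N^R$ for the iterates, with $N^0(Q)=Q$. A junction meets only the six rooms around its vertex, and a gate only the two rooms beside its edge. So the cell of any tile meeting the room of $f$ is a face of $f$. Two tiles that meet share a vertex, and hence meet a common room. This gives
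$$N(\text{room of }f)\subset\sigma(f),\qquad N(\sigma Q)\subset\sigma(NQ).\tag{5}$$

## 5. Three consequences

**Lemma 3.** *All legal tilings have the same finite patches.*

*Proof.* By (3), the point $\theta+\lambda m$ lies in the central triangle of junction $m$. Since $\lambda\Lambda$ is dense modulo $\Lambda$, both orientations of $\Phi$ occur in every legal tiling. The patch $\sigma(\Phi)$ has threefold symmetry and contains an H and a P, while $\sigma(\mathrm H)$ contains a T. So every legal tiling contains every tile in every orientation.

Let $t$ be a tile of $M$, and $v$ a vertex of its cell in the index grid. By (5), $N(t)\subset\sigma(Nv)$, and $Nv\subset\sigma(t'')$ for some tile $t''$ of $M''$. Hence $N^{R+1}(t)\subset\sigma^2(N^Rt'')$. By induction, $N^R(t)$ lies in $\sigma^{2R}$ of a single tile, and that patch occurs in every legal tiling. ∎

So the hull of any shape is minimal, and consists of all legal tilings drawn with that shape.

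**Lemma 4.** *For almost every $\theta\in\mathbb C$, at most one legal tiling has parameter $\theta$.*

*Proof.* The roads determine a legal tiling apart from the choice between $A$ and $B$ on edges. Call a tile of $M$ *ambiguous* if some legal tiling with the same roads labels it differently. A $\Phi$ is never ambiguous. Let $\delta(M)$ be the upper density of ambiguous H's.

If two tilings have the same roads, so do their renormalisations. By Lemma 2, an ambiguous H of $M$ therefore lies in a room of an ambiguous tile of $M'$. The rooms of an H, a T and a P contain 3, 1 and 2 H's respectively.

An ambiguous T or P shares at least two edges with ambiguous H's, and an H has three edges. So up to a boundary term, a large disc of $M'$ with $h$ ambiguous H's has at most $\frac32h$ ambiguous T's and P's. These tiles account for at most $3h+2\cdot\frac32h=6h$ ambiguous H's of $M$. Areas scale by $\lambda^2=6.85\ldots$, so
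$$\delta(M)\le\frac{6}{\lambda^2}\,\delta(M').$$
Since $\delta$ is bounded, iteration gives $\delta(M)=0$.

Discard the null set of $\theta$ for which some $\lambda i+\theta_s$ is an integer. For the others, (3) determines the roads. For a unit triangle $t$, let $E_t\subset\mathbb C/\lambda\Lambda$ be the set of remaining $\theta$ for which $t$ is an ambiguous H. By compactness it is relatively closed, hence measurable.

The sets $E_{t+m}=E_t+m$, for $m\in\Lambda$, all have the same measure. Each $\theta$ belongs to them only for a set of $m$ of density zero. Averaging over $m$ and using dominated convergence shows that $E_t$ is null. Finally, the labels of the H's determine all labels. ∎

For a vertex $v$ of $M$, let $p(v)\in\Lambda$ be its position. Let $n(v)$ be the centroid of the index triangle whose room contains $v$. An $A$ or $B$ edge stays in one room. An $L$ edge of direction $\xi^k$ crosses exactly one road, of direction $\xi^{k+1}$. Hence
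$$(\Delta p,\Delta n)=(\xi^k,0)\quad(A\text{ or }B),\qquad(\Delta p,\Delta n)=\Big(\xi^k,\frac{\xi^k}{1+\xi}\Big)\quad(L).\tag{6}$$
So $p$ and $n$ are complex heights. Put
$$\eta=p-\lambda n-\theta .$$
By (3), $\eta$ is bounded. It is unchanged by translating $M$ or renumbering the roads. Since $\theta$ is the unique solution of the closed conditions (3), $\eta(v)$ depends continuously on the tiling as seen from $v$.

**Lemma 5.** *The four real coordinates of $p$ and $n$ form a basis of $\mathcal H$.*

*Proof. Independence.* Suppose $\alpha p+\beta n$ is local, for real linear forms $\alpha,\beta$. It is then bounded, so $\beta=-\lambda\alpha$, and $\alpha\eta$ takes finitely many values. But the values of $\eta$ are bounded and dense modulo $\Lambda$, so their closure has interior. Hence $\alpha=\beta=0$.

It remains to show that $\dim\mathcal H\le4$. Say that a height has *range* $R$ if its increment on an oriented tile edge $e$ depends only on the translation class of the labelled pair $(e,N^Re)$.

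*Range 0.* Let $A_k,B_k,L_k$ be the increments in direction $\xi^k$, with the H on the left for $A$ and $B$. Then $L_{k+3}=-L_k$, so the $L$'s cancel around each tile. The tiles $\Phi$, H and P occur in all orientations, and give
$$B_k+B_{k+2}+B_{k+4}=0,\qquad B_k+B_{k+2}+A_{k+4}=0,\qquad A_{k+3}+B_k=0 .$$
Thus $A_k=B_k$, and everything is determined by $B_0,B_1,L_0,L_1,L_2$. The function equal to $\pm1$ according to the orientation of the room of $v$ is local and non-constant. It has range 0 by (6). So heights of range 0 span at most $5-1=4$ dimensions of $\mathcal H$.

*Reducing the range.* A vertex $v$ of $M''$ is a junction of $M'$. The room of its central triangle is a single vertex $\hat v$ of $M$. For a height $h$ on $M$, put $\hat h(v)=h(\hat v)$. The vertices $\hat v$ are locally recognisable and relatively dense. So if $\hat h$ is local, then so is $h$.

Let $e=vw$ be a tile edge of $M''$. Inside $\sigma(e)$, the road joining the two central triangles is a chain $C$ of adjacent unit triangles. The rooms of adjacent triangles are joined by $L$ edges. So $M$ has an edge path $\gamma$ from $\hat v$ to $\hat w$ with all its vertices in rooms of $C$. By Lemma 2 we can choose $\gamma$ to depend only on the label and direction of $e$.

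By (5), $N(\gamma)\subset\sigma(C)\subset\sigma^2(e)$, and therefore
$$N^{R+1}(\gamma)\subset\sigma^2(N^Re).$$
So if $h$ has range $R+1$, then $\hat h$ has range $R$.

By induction, on every legal tiling the heights of range $R$ span at most four dimensions. These subspaces increase with $R$ and exhaust $\mathcal H$. ∎

## 6. Proof of the theorem

### Part (a)

By Lemma 5, every shape is, up to a local function,
$$y=\alpha p+\beta n=Gn+\alpha\eta+\text{const},\qquad G=\lambda\alpha+\beta,$$
for unique real-linear maps $\alpha,\beta:\mathbb C\to\mathbb C$. So $(G,\alpha)$ are eight coordinates on the moduli space. If $y$ defines a tiling, its vertices are relatively dense, so $G$ is invertible.

Let $Y$ be the suspension of the renumbering action of $\Lambda$. A point of $Y$ is a translate of the unit grid, together with a legal tiling, up to translation, whose junctions are indexed by that grid. The space $Y$ is compact and does not depend on $y$.

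Given a point of $Y$, read $n(v)$ in the translated grid and place the vertex $v$ at $Gn(v)+\alpha\eta(v)$. This maps $Y$ to the hull $\Omega_y$ of the shape $y$. The map is continuous because $\eta$ is. It is bijective because a deformed tiling determines its legal tiling, and then its position determines the translate of the grid. It carries translation by $t$ to translation by $Gt$. Hence
$$\Omega_y\ \text{is topologically conjugate to the image of } Y\text{ under }G.\tag{7}$$

So the four dimensions $G=0$, which are exactly the classes of bounded heights, induce conjugacies. The Hat shape has an invertible $G$, so its linear images form a complement to them. Reflected Hat tilings are linear images too. ∎

### Part (b): the spectrum

A point of $Y$ has a grid $t+\Lambda$, numbered from $t$, and a parameter $\theta$ modulo $\Lambda$. Numbering from $t+m$ replaces $\theta$ by $\theta+\lambda m$. So $(t,\theta)$ defines a continuous equivariant map
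$$Y\to\mathbb T=\mathbb C^2/\{(m,\lambda m+m'):m,m'\in\Lambda\},$$
where translations act on $t$.

The flow on the torus $\mathbb T$ has dense orbits. So it is uniquely ergodic, and the map is onto. By Lemma 4, almost every fibre is a single point. Hence $Y$ is uniquely ergodic and measurably isomorphic to $\mathbb T$. It is minimal by Lemma 3.

The characters of $\mathbb T$ therefore form a basis of continuous eigenfunctions. They are $e^{2\pi i(\langle k,t\rangle+\langle k',\theta\rangle)}$, where $k'$ and $k+\lambda k'$ lie in the dual lattice $\Lambda^*=\frac{2i}{\sqrt3}\Lambda$. So the eigenvalues of $Y$ form the group $\Lambda^*+\lambda\Lambda^*$. By (7), every shape has pure point spectrum
$$(G^{\mathsf T})^{-1}\Big(\tfrac{2i}{\sqrt3}\,\mathbb Z[\xi,\phi]\Big).$$

For the CAP tiling, (1) gives the increments $t_0\xi^k$ and $(2\phi+2)\xi^k$. We have $t_0=\lambda(1+\xi)(\phi-\xi)$ and $t_0-(\phi-\xi)=2\phi+2$. Comparing with (6) and dividing by $t_0$, we get
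$$y=p-\lambda^{-1}n .$$
So $G=\lambda-\lambda^{-1}=\sqrt5$, and the spectrum is $\frac{2i}{\sqrt{15}}\mathbb Z[\xi,\phi]$.

### Part (b): the window

Each $z\in\mathbb Z[\xi,\phi]$ is uniquely $z=a-\lambda^{-1}b$ with $a,b\in\Lambda$. Let $z^\star=a-\lambda b$ be its Galois conjugate. The pairs $(z,z^\star)$ form a lattice in $\mathbb C^2$. This is the cut-and-project scheme of [BGS], up to a reflection of internal space.

Let $S_k$ be the triangle with vertices $0,\xi^k,\xi^{k+1}$. Then $W=\bigcup_k\phi S_k$ is the regular hexagon of side $\phi$.

Take a corner $a$ of an H tile. The tile is $a+S_k$ for some $k$, and it lies in the room of a triangle $b+S_k$. Call $z=a-\lambda^{-1}b$ a *control point*, and attach it to the edge from $a$ to $a+\xi^k$. Distinct edges get distinct points, since $z$ determines $a$ and $b$, and the room of $a$ then determines $k$.

Each metatile H, T, P, F has exactly one edge labelled $A^+$ or $B^+$, and we give it the control point of that edge. This point has a fixed position relative to the metatile, because $z-y(a)$ depends only on $k$.

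By (3), the room of $f$ lies in $\theta+\lambda f$. So a control point satisfies $a+S_k\subset\theta+\lambda(b+S_k)$, that is,
$$z^\star-\theta\in(\lambda-1)S_k=\phi S_k\subset W .$$

Conversely, suppose that $z^\star-\theta\in\operatorname{int}W$. Then $a$ is interior to the union of the six coarse triangles at $\theta+\lambda b$. So it lies in the room of some $f=b+S_k$. The triangle $a+S_k$ satisfies the two inequalities of this room that come from the sides of $f$ at $b$, because $a$ does. Its vertices are lattice points strictly on the inner side of the third side of $\theta+\lambda f$, so by (3) it satisfies the third inequality too. Hence $a+S_k$ is an H tile, and $z$ is a control point. So the total window is $\theta+W$.

It remains to subdivide $W$. For each of the 24 oriented metatiles $\tau$, let $W_\tau$ be the set of values $z^\star-\theta$ at control points of type $\tau$, over all legal tilings. These sets are compact, by the continuity of $\eta$, and their union is $W$.

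If $x$ lies in two of them, normalising $a=b=0$ gives two different legal tilings with $\theta=-x$. By Lemma 4 the overlaps are null. Hence each boundary $\partial W_\tau$ is null.

Choose $\theta$ so that the countably many points $z^\star-\theta$ avoid all these boundaries. By Lemma 3, those of type $\tau$ are dense in $W_\tau$. So each $W_\tau$ is the closure of its interior, and this interior misses the other windows. Therefore, in every legal tiling,
$$\{z:z^\star\in\theta+\operatorname{int}W_\tau\}\subset\{\text{control points of type }\tau\}\subset\{z:z^\star\in\theta+W_\tau\}.$$
This proves (b). ∎

### Part (c)

We use the following general result [KS, Theorem 5.1]. If a topological conjugacy of hulls takes a pattern $\mathcal T$ of finite local complexity to another one, $\mathcal T_1$, then $\mathcal T_1$ is obtained from a pattern MLD to $\mathcal T$ by moving its points by a bounded height.

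Take $\mathcal T$ to be a CAP tiling. By (a), a bounded height is $\alpha\eta$ plus a local function. At a control point, $\eta(a)$ differs from $z^\star-\theta$ by a term depending only on $k$. Local terms do not change the MLD class. So $\mathcal T_1$ is MLD to a translate of the labelled set
$$\{z+\alpha(z^\star): z\text{ a control point}\}.$$
This set has the same lattice and the same windows, with the new projection $(z,z^\star)\mapsto z+\alpha(z^\star)$. ∎
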